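\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short proof of an endpoint estimate]{A short proof of the $L^\infty$-$BMO$ estimate for pseudo-differential operators of critical order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guo and Zhu proved that a symbol in $S^{n(\rho-1)/2}_{\rho,1}$ whose first $x$-derivatives obey a slightly improved bound defines an operator which is bounded from $L^\infty$ to $BMO$ and on $L^p$, $2\le p<\infty$. We give a short self-contained proof, valid under weaker hypotheses. The $BMO$ estimate follows from one local bound for Fourier multipliers, a consequence of Plancherel's theorem, together with Sobolev's inequality in the space variable of the symbol. Neither the cube nor the function is decomposed in space, and no earlier endpoint theorem is used.
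\end{abstract}

\maketitle

\section{Introduction and main results}

To a function $a$ on $\R^n\times\R^n$ one associates the pseudo-differential operator
\begin{equation}\label{def}
T_af(x)=\int_{\R^n}e^{2\pi ix\cdot\xi}a(x,\xi)\widehat f(\xi)\dd\xi,\qquad f\in\mathscr S(\R^n).
\end{equation}
For $m\in\R$ and $0\le\rho,\delta\le1$, H\"ormander's class $S^m_{\rho,\delta}$ consists of the smooth $a$ such that
\[
|\nabla_\xi^N\nabla_x^Ma(x,\xi)|\le A_{N,M}(1+|\xi|)^{m-\rho N+\delta M},\qquad N,M=0,1,2,\dots.
\]

The order $m=n(\rho-1)/2$ is critical for the action of $T_a$ on bounded functions. Below it, $T_a$ preserves $L^\infty$ even for $\delta=1$; see Kenig--Staubach \cite{KS}. At this order, Fefferman \cite{F} proved boundedness from $L^\infty$ to $BMO$ for $\delta<\rho<1$, and Wang \cite{W1} did so for all $\delta<1$. Related estimates, including pointwise ones for the sharp function, are due to Chanillo--Torchinsky \cite{CT}, \'Alvarez--Hounie \cite{AH}, Park--Tomita \cite{PT} and Wang \cite{W2}.

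For $\delta=1$ an operator of critical order can be unbounded on $L^2$, by an example of Rodino \cite{R}. Ruan--Zhu \cite{RZ} and, in greater generality, Guo--Zhu \cite{GZ} obtained the $BMO$ estimate when the bound for $\nabla_xa$ is improved by a logarithmic factor. The purpose of this note is to give a simpler proof of the theorem of Guo and Zhu, in the following form.

\begin{theorem}\label{bmo}
Let $0\le\rho<1$, $A>1$, and let $u\in(0,1)$ satisfy $u\le n/2$. Let $w:(0,\infty)\to(0,\infty)$ be such that
\begin{equation}\label{mono}
w(s)\le Aw(t)\quad\text{for }0<s\le t
\end{equation}
and
\begin{equation}\label{dini}
\int_1^\infty\Big(\frac{w(t)}t\Big)^u\frac{\mathrm dt}t\le A.
\end{equation}
If $a\in S^{n(\rho-1)/2}_{\rho,1}$ and, for $\xi\ne0$ and $0\le N\le n$,
\begin{equation}\label{reg}
|\nabla_\xi^N\nabla_xa(x,\xi)|\le A_N\,w(|\xi|)(1+|\xi|)^{n(\rho-1)/2-\rho N},
\end{equation}
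then $\|T_af\|_{BMO}\le C\|f\|_\infty$ for all $f\in L^\infty(\R^n)$.
\end{theorem}

\begin{rmk}
In \cite[Theorem 1.1]{GZ} it is assumed that $u<n/(n+2)$ and that \eqref{reg} holds for all $N$. Since $n/(n+2)<\min\{1,n/2\}$, that result is contained in Theorem \ref{bmo} in every dimension. For a general bounded $f$, we define $T_af$ by its Littlewood--Paley series, whose convergence in $L^1_{\mathrm{loc}}$ is part of the proof.
\end{rmk}

\begin{rmk}
Let us compare the two arguments. In \cite{GZ}, the frequencies below a threshold depending on $w$ and on the cube are handled by quoting the $L^\infty$-$BMO$ theorem for $S^{n(\rho-1)/2}_{\rho,0}$. For each higher dyadic frequency the cube is subdivided, as in \cite{W1}. On each subcube the symbol is frozen and $f$ is cut into a near and a far part, and two lengths are then tuned to balance three errors.

Here we regard the $j$th dyadic piece of $T_af$ as the restriction to the diagonal $z=x$ of $F_j(z,x)=a_j(z,D)f(x)$. For fixed $z$ this is a Fourier multiplier applied to $f$, so Plancherel's theorem controls it in $x$. Sobolev's inequality in $z$, with exponent $p=n/u$, permits the restriction to the diagonal. The outcome is a single estimate, \eqref{key} below, valid for all cubes and all frequencies, which can be summed directly.
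\end{rmk}

\begin{rmk}
The individual devices are known. Passing from multipliers to variable symbols by the theorems of Sobolev and Fubini is a familiar route to $L^2$ and $L^p$ bounds; see for instance \cite[Theorem 3.1]{RT} and \cite[Theorem 5.2]{RW}. Our observation is that, at the right scale for each frequency, it yields the endpoint estimate. The case $p=\infty$ of Lemma \ref{mult} is essentially the pointwise bound behind \cite[Lemma 2.3]{GZ}, and the weight in its proof is borrowed from Hwang \cite{H}. Treating low frequencies by a gradient bound is standard; see \cite{CT,W1}.
\end{rmk}

The same multiplier lemma also gives the $L^2$ theorem of \cite{GZ}. For this we keep the smoothing of the symbol used there, but do without adjoints and Cotlar's lemma.

\begin{theorem}[{\cite[Theorem 1.2]{GZ}}]\label{l2}
Let $0\le\rho\le1$, and let $w$ satisfy \eqref{mono}, and \eqref{dini} with $u=2$. Then $\|T_af\|_2\le C\|f\|_2$ for every $a\in S^{n(\rho-1)/2}_{\rho,1}$ satisfying \eqref{reg}.
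\end{theorem}

As in \cite{GZ}, the intermediate exponents follow by interpolation.

\begin{theorem}\label{lp}
If $a$ is as in Theorem \ref{bmo} and $2\le p<\infty$, then $\|T_af\|_p\le C_p\|f\|_p$.
\end{theorem}

Constants denoted by $C$ depend at most on $n,\rho,u,A$ and on $A_{N,0}$ and $A_N$ for $N\le n$. We write $B(x,r)$ for the open ball with center $x$ and radius $r$, and from now on $m=n(\rho-1)/2$.

\section{Preliminaries}

For $k\in C_c^\infty(\R^n)$ and $f\in L^2+L^\infty$, put $k(D)f=\check k*f$, where $\check k$ is the inverse Fourier transform of $k$. For integers $j\ge0$, put
\[
[k]_j=\max_{|\alpha|\le n}2^{j(\rho|\alpha|-m)}\|\partial^\alpha k\|_\infty,
\qquad
\sigma_j(y)=\prod_{\nu=1}^n\frac{2^{j\rho}}{1+(2^{j\rho}y_\nu)^2}.
\]
Note that $\int\sigma_j=\pi^n$, so that $\sigma_j*|f|^2\le\pi^n\|f\|_\infty^2$.

\begin{lemma}\label{mult}
If $k$ is supported in $\{|\xi|\le2^{j+1}\}$, then for $2\le p\le\infty$ and $x_0\in\R^n$,
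\[
\|k(D)f\|_{L^p(B(x_0,2^{-j\rho}))}\le C\,2^{-jn/p}\,[k]_j\,\big(\sigma_j*|f|^2\big)^{1/2}(x_0).
\]
\end{lemma}

\begin{proof}
By translation we may take $x_0=0$. Let $R=2^{j\rho}$ and write $f=Pg$ with $P(y)=\prod_{\nu=1}^n(1+iRy_\nu)$. Then $R^n\|g\|_2^2=(\sigma_j*|f|^2)(0)$. Insert Taylor's formula $P(y)=\sum_{\alpha\in\{0,1\}^n}\partial^\alpha P(x)(y-x)^\alpha$ into $\int\check k(x-y)P(y)g(y)\dd y$. This gives
\[
k(D)f=\sum_{\alpha\in\{0,1\}^n}(2\pi i)^{-|\alpha|}(\partial^\alpha P)\,h_\alpha,
\qquad h_\alpha=(\partial^\alpha k)(D)g.
\]
By the Cauchy--Schwarz inequality and Plancherel's theorem, $\|h_\alpha\|_\infty\le\|\widehat{h_\alpha}\|_1\le C2^{jn/2}\|h_\alpha\|_2$ and $\|h_\alpha\|_2\le 2^{jm}R^{-|\alpha|}[k]_j\|g\|_2$. As $2^{j(m+n/2)}=R^{n/2}$, we get
\[
\|h_\alpha\|_p\le\|h_\alpha\|_\infty^{1-2/p}\|h_\alpha\|_2^{2/p}
\le C\,2^{-jn/p}R^{-|\alpha|}[k]_j\,R^{n/2}\|g\|_2.
\]
Since $|\partial^\alpha P|\le CR^{|\alpha|}$ on $B(0,1/R)$, the lemma follows.
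\end{proof}

The second lemma is Sobolev's inequality, whose proof we recall.

\begin{lemma}\label{sob}
If $n<p<\infty$, $r>0$ and $G\in C^1(\R^n)$, then
\[
|G(x)|^p\le C_{n,p}\,r^{-n}\int_{B(x,r)}\big(|G(z)|^p+r^p|\nabla G(z)|^p\big)\dd z.
\]
\end{lemma}

\begin{proof}
For $|h|<r$ we have $|G(x)|\le|G(x+h)|+r\int_0^1|\nabla G(x+th)|\dd t$. Take $L^p$ norms over $|h|<r$. The norm of the integrand is at most $t^{-n/p}\|\nabla G\|_{L^p(B(x,r))}$, and $\int_0^1t^{-n/p}\dd t<\infty$.
\end{proof}

We now fix the dyadic notation. Choose $\varphi_0\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and let $\varphi_j(\xi)=\varphi_0(2^{-j}\xi)-\varphi_0(2^{1-j}\xi)$ for $j\ge1$. Set $a_j(z,\xi)=a(z,\xi)\varphi_j(\xi)$ and
\[
F_j(z,x)=a_j(z,D)f(x),\qquad T_jf(x)=F_j(x,x).
\]
The convolution kernel of $a_j(z,D)$ is a smooth function of $z$ with values in $\mathscr S$. Hence $F_j$ is smooth, and $\partial_{z_\nu}F_j$ and $\partial_{x_\nu}F_j$ are obtained by replacing the multiplier $a_j$ with $\partial_{z_\nu}a_j$ and $2\pi i\xi_\nu a_j$, respectively. For $f\in\mathscr S$ we have $T_af=\sum_{j\ge0}T_jf$ pointwise.

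Let $\varepsilon_j=2^{-j}w(2^{j+1})$. On the support of $\varphi_j$, the quantity $1+|\xi|$ is comparable to $2^j$ and $w(|\xi|)\le A2^j\varepsilon_j$. Leibniz's rule therefore gives, uniformly in $z$,
\begin{equation}\label{sym}
[a_j(z,\cdot)]_j\le C,\quad
[\partial_{z_\nu}a_j(z,\cdot)]_j\le C2^j\varepsilon_j,\quad
[\xi_\nu a_j(z,\cdot)]_j\le C2^j.
\end{equation}
Finally, $\varepsilon_j\le4Aw(t)/t$ for $2^{j+1}\le t\le2^{j+2}$ by \eqref{mono}. So \eqref{dini}, for any $u>0$, implies
\begin{equation}\label{sum}
\sum_{j\ge0}\varepsilon_j^u\le C,\quad\text{and in particular}\quad\varepsilon_j\le C.
\end{equation}

\section{Proof of Theorem \ref{bmo}}

Let $\|f\|_\infty\le1$, and let $Q$ be a cube with side length $l$ and center $x_Q$.

\medskip
\textbf{Step 1.} Lemma \ref{mult} with $p=\infty$ and the bounds \eqref{sym} and \eqref{sum} give
\begin{equation}\label{grad}
\|\nabla T_jf\|_\infty\le\|\nabla_zF_j\|_\infty+\|\nabla_xF_j\|_\infty\le C2^j.
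\end{equation}

\textbf{Step 2.} Let $p=n/u$, so that $p>n$ and $p\ge2$. Fix $j$ and put
\[
r=(2^{j\rho}+2^j\varepsilon_j)^{-1},\qquad H=|F_j|^p+r^p|\nabla_zF_j|^p.
\]
We apply Lemma \ref{sob} in the variable $z$ and Lemma \ref{mult} in the variable $x$. Since $r\le2^{-j\rho}$ and $r2^j\varepsilon_j\le1$, they give, in view of \eqref{sym},
\[
|T_jf(x)|^p\le Cr^{-n}\int_{B(x,r)}H(z,x)\dd z,
\qquad
\int_{B(z,r)}H(z,x)\dd x\le C2^{-jn}.
\]
Hence, by Fubini's theorem,
\begin{align*}
\int_Q|T_jf|^p\dd x
&\le Cr^{-n}\int_{\operatorname{dist}(z,Q)<r}\int_{B(z,r)}H(z,x)\dd x\dd z\\
&\le C\Big(\frac{l+2r}{2^jr}\Big)^n.
\end{align*}
Divide by $l^n$ and take $p$th roots. As $(2^jr)^{-1}=2^{j(\rho-1)}+\varepsilon_j$, the result is
\begin{equation}\label{key}
\Big(\frac1{|Q|}\int_Q|T_jf|^p\dd x\Big)^{1/p}
\le C\big(2^{j(\rho-1)u}+\varepsilon_j^u+(2^jl)^{-u}\big).
\end{equation}

\textbf{Step 3.} By \eqref{sum} and $\rho<1$, the right side of \eqref{key} is summable in $j$. Thus $T_af=\sum_jT_jf$ converges absolutely in $L^1_{\mathrm{loc}}$. Let $c_Q=\sum_{2^jl\le1}T_jf(x_Q)$. Using \eqref{grad} when $2^jl\le1$, and \eqref{key} with H\"older's inequality otherwise, we obtain
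\begin{align*}
\frac1{|Q|}\int_Q|T_af-c_Q|\dd x
&\le C\sum_{2^jl\le1}2^jl+C\sum_{2^jl>1}(2^jl)^{-u}\\
&\qquad+C\sum_{j\ge0}\big(2^{j(\rho-1)u}+\varepsilon_j^u\big)\le C.
\end{align*}
Theorem \ref{bmo} is proved.\qed

\begin{rmk}
The series is the natural extension of \eqref{def} to $L^\infty$. Indeed, if $f_k\to f$ boundedly and almost everywhere, then $T_jf_k\to T_jf$ boundedly and pointwise for each $j$, and \eqref{key} controls the tails uniformly in $k$. So $T_af_k\to T_af$ in $L^1_{\mathrm{loc}}$. Every bounded $f$ is such a limit of Schwartz functions.
\end{rmk}

\section{Proofs of Theorems \ref{l2} and \ref{lp}}

\begin{proof}[Proof of Theorem \ref{l2}]
Let $f\in L^2$, let $\widehat{f_j}$ be the restriction of $\widehat f$ to $\operatorname{supp}\varphi_j$, and put $M_j=(\sigma_j*|f_j|^2)^{1/2}$. Then $\sum_j\|M_j\|_2^2\le C\|f\|_2^2$. Replacing $f$ by $f_j$ does not change $F_j$. So \eqref{sym} and Lemma \ref{mult}, with $p=\infty$ and $x_0=x$, show that for all $z$ and $x$
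\[
|F_j(z,x)|\le CM_j(x),\qquad|\nabla_zF_j(z,x)|\le C2^j\varepsilon_jM_j(x).
\]
Fix $\psi\in\mathscr S$ with $\int\psi=1$ and $\operatorname{supp}\widehat\psi\subset B(0,1/4)$, and define
\begin{equation}\label{G}
G_j(x)=\int 2^{jn}\psi(2^j(x-z))F_j(z,x)\dd z.
\end{equation}
Then $|G_j|\le CM_j$, and $|T_jf-G_j|\le C\varepsilon_jM_j$ by the mean value inequality in $z$. For each $z$ the integrand in \eqref{G}, as a function of $x$, has Fourier support within distance $2^{j-2}$ of $\operatorname{supp}\varphi_j$. By Fubini's theorem so does $G_j$. These sets have bounded overlap, because for $j\ge1$ they lie in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$. Plancherel's theorem, the Cauchy--Schwarz inequality and \eqref{sum} with $u=2$ now give
\begin{equation}\label{partial}
\Big\|\sum_{j\le J}T_jf\Big\|_2
\le C\Big(\sum_j\|M_j\|_2^2\Big)^{1/2}+C\sum_j\varepsilon_j\|M_j\|_2\le C\|f\|_2.
\end{equation}
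For $f\in\mathscr S$, let $J\to\infty$ and use Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lp}]
We use the interpolation theorem of Fefferman and Stein \cite{FS}: a linear operator on $L^2+L^\infty$ which is bounded on $L^2$ and from $L^\infty$ to $BMO$ is bounded on $L^p$ for $2<p<\infty$, with a bound depending only on $n$, $p$ and the two norms. Since $u<2$, \eqref{sum} implies $\sum_j\varepsilon_j^2\le C$, and so \eqref{partial} holds. Step 3 applies verbatim to $\sum_{j\le J}T_j$. These partial sums are thus uniformly bounded on $L^p$, and Fatou's lemma finishes the proof.
\end{proof}

\begin{rmk}
Although it is not needed above, the two arguments combine to show that Theorems \ref{bmo} and \ref{lp} hold for all $0<u\le1$, in every dimension. Assume only that $\sum_j\varepsilon_j\le C$, and let $\|f\|_\infty\le1$. Steps 1 and 2 used nothing about $\varepsilon_j$ beyond its boundedness. So \eqref{grad} holds, and so does \eqref{key} with exponents $u=1/2$ and $p=2n$. The functions \eqref{G} have the same Fourier supports as before, and $\|T_jf-G_j\|_\infty\le C\varepsilon_j$. Consequently the mean of $|G_j|^2$ over any cube of side length $l$ is at most $Cd_j$, where $d_j=2^{j(\rho-1)}+\varepsilon_j+(2^jl)^{-1}$.

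Take $\theta\in\mathscr S$ with $|\theta|\ge1$ on $B(0,\sqrt n)$ and $\operatorname{supp}\widehat\theta\subset B(0,1/8)$, and put $\theta_Q(x)=\theta((x-x_Q)/l)$. Tiling $\R^n$ by translates of $Q$ gives $\|\theta_QG_j\|_2^2\le C|Q|d_j$. For $2^jl>1$ the Fourier supports of the $\theta_QG_j$ still have bounded overlap. Hence $\sum_{2^jl>1}G_j$ converges in $L^2(Q)$, and
\[
\frac1{|Q|}\int_Q\Big|\sum_{2^jl>1}G_j\Big|^2\dd x\le C\sum_{2^jl>1}d_j\le C.
\]
Together with $\sum_j\|T_jf-G_j\|_\infty\le C$, this bounds the terms with $2^jl>1$ in Step 3, both for the series and for its partial sums.
\end{rmk}

\end{document}
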